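\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\Mob}{\mathbb G}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[On the Kac--Wakimoto Conjecture]{On the Kac--Wakimoto Conjecture:\\ a Short Proof of Xu's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of F.~Xu's formula for the minimal indices of coset representations, which implies the Kac--Wakimoto Conjecture. The proof computes the trace of the rotation by $2\pi$ in two ways. It uses no braiding and no rationality property of the coset. The same rotation shows that the cofiniteness assumed by Xu always holds, so the formula and the conjecture are true for all cosets of type $A$.
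\end{abstract}

\maketitle

\section{Introduction}

We begin with the setting of [X4] and [X].

Throughout, $H\subset G$ are products of special unitary groups and $k$ is a level for $G$. Let $\pi^i$, acting on $H^i$, run through the irreducible positive energy representations of $LG$ at level $k$. Let $\pi_\alpha$, acting on $H_\alpha$, run through those of $LH$ at the induced level. The label $1$ is reserved for the vacuum. Under $LH$ we have
\[
H^i=\bigoplus_\alpha H_{i,\alpha}\otimes H_\alpha ,
\]
and $exp$ is the set of pairs with $H_{i,\alpha}\ne0$. The space $H_{i,\alpha}$ carries a covariant representation $(i,\alpha)$ of the coset net $\A_{G/H}$, and $(1,1)$ is the vacuum representation (Prop.~2.2 and Th.~2.3 of [X4]). We write $d_{(i,\alpha)}$ for the statistical dimension of $(i,\alpha)$, the square root of its minimal index, and put $d_{(i,\alpha)}=0$ outside $exp$.

Let $S$ and $\dot S$ be the Kac--Peterson matrices of $LG$ and $LH$, and let $m_{j\beta}=\langle (j,\beta),(1,1)\rangle$ be the multiplicity of the vacuum in $(j,\beta)$. The number
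\begin{equation}\label{b}
b(i,\alpha)=\sum_{j,\beta}S_{ij}\,\overline{\dot S_{\alpha\beta}}\;m_{j\beta}
\end{equation}
governs the asymptotics of the character of $H_{i,\alpha}$ (Th.~B of [KW]). The Kac--Wakimoto Conjecture (Conj.~2.5 of [KW]) asserts that it is positive on $exp$. Conjecture~2 of [X4] is the sharper statement
\begin{equation}\label{C2}
d_{(i,\alpha)}=\frac{b(i,\alpha)}{b(1,1)} .
\end{equation}
Xu proved \eqref{C2} when $H\subset G_k$ is \emph{cofinite}, that is, when the subnet $\A_{G/H}\otimes\A_H$ has finite index in the loop group net $\A_G$ (Th.~3.4 of [X]).

The earlier proofs known to us pass through a third $S$-matrix, that of the coset. Xu computes the $\mu$-index of the coset and the global indices of several $\alpha$-induced systems. He deduces that the braiding of the coset is nondegenerate, and then relates the three $S$-matrices by a simultaneous diagonalization. Later work offers another route. A cofinite coset is completely rational [L3], so its representation category is modular [KLM]. Once the representations of $\A_G$ are identified, with their braiding, as local modules over a commutative algebra, one can use the fact that branching matrices intertwine $S$-matrices ([BE4], \S4 of [KO]). Dong, Ren and Xu treat the conjecture in this categorical framework, with the modularity of the coset as a hypothesis (Prop.~5.3 of [DRX]).

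The proof given here computes one number in two ways. Compose $\pi^i$ with a sector $\beta$ of $\A_H$, and take the trace of the rotation by $2\pi$ in the resulting representation of $\A_{G/H}\otimes\A_H$. The fusion rules of $H$ express this trace through the $d_{(i,\alpha)}$. On the other hand, only the part of the representation that extends to $\A_G$ contributes to the trace, so the fusion rules of $G$ express it through the $m_{j\beta}$. Comparing the two gives \eqref{C2}. The argument involves no braiding, $\alpha$-induction or category of modules, and it needs neither the $\mu$-index nor the $S$-matrix of the coset. Besides the construction of the coset, it rests on basic index and superselection theory and on known facts about $\A_G$ and $\A_H$ separately.

The vanishing statement behind the second computation has a known categorical counterpart: a simple module over a commutative algebra is local exactly when its twist has nonzero trace. This is Cor.~3.18 of [FFRS], which builds on the averaging argument in \S4 of [KO], and our use of a conditional expectation is modelled on that averaging. We do not invoke these results. On the circle the twist has a square root, the rotation by $\pi$, and this reduces the vanishing to a few lines. Our count of multiplicities is a form of the reciprocity of [X1] and [BE1].

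The paper is arranged as follows. In \S2 we state the standard results that are used. In \S3.1 we compute the trace (Prop.~3.1) and deduce Xu's theorem (Th.~3.2). In \S3.2, which is independent of \S3.1, the same rotation is used to show that $H\subset G_k$ is always cofinite (Th.~3.4). Cofiniteness was known for particular families (cf.\ Cor.~3.1 of [X4]); we know of no earlier general proof.

\section{Preliminaries}

\subsection{Covariant representations and their traces}
A \emph{net} $\A$ is an irreducible conformal precosheaf in the sense of [GL]. It satisfies Haag duality, and its vacuum vector $\Omega$ is cyclic and separating for each local algebra. Let $\Mob$ be the universal cover of $PSL(2,\mathbb R)$, and let $\tau_g$ be its action on $\A$. Let $s\in\Mob$ be the rotation by $\pi$, so that $s^2$ generates the kernel of $\Mob\to PSL(2,\mathbb R)$. We fix the arcs
\[
I=(0,\pi/2),\qquad J=(\pi/2,\pi),
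\]
and write $J'$ for the interior of the complement of $J$. Thus $I\subset J'$.

A covariant representation $X$ of $\A$ comes with a unitary representation $U_X$ of $\Mob$. Its statistical dimension $d_X$ is the square root of the minimal index of
\begin{equation}\label{incl}
X(\A(J'))\subset X(\A(J))' .
\end{equation}
Dimensions add under direct sums and multiply under composition and tensor products. We write $\langle X,Y\rangle=\dim\Hom(X,Y)$. For sectors of finite index this number is finite and obeys Frobenius duality (cf.\ [L1], [L2], [LRo]). We shall use four more facts.

\medskip
\noindent\textbf{(A)} (Prop.~2.2 and Th.~2.3 of [GL].) Let $X,Y$ be covariant of finite index. An operator which intertwines them on $\A(J)$ and on $\A(J')$ belongs to $\Hom(X,Y)$. Every element of $\Hom(X,Y)$ intertwines $U_X$ and $U_Y$.

\medskip
\noindent\textbf{(B)} ([Hi], [L1], [L2].) For finite index inclusions of factors, a composite of minimal conditional expectations is minimal. If $d_X<\infty$ and $E$ is the minimal expectation for \eqref{incl}, then $\Tr=d_XE$ is a trace on the relative commutant, which is $\End(X)$ by (A). Its value on a projection is the dimension of the corresponding subrepresentation.

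\medskip
\noindent\textbf{(C)} (\S2.1 of [GL].) A covariant representation can be realized as an endomorphism $\rho$ of the universal algebra $C^*(\A)$ localized in $I$. There are then unitaries $z_\rho(g)\in C^*(\A)$ with $z_\rho(gh)=z_\rho(g)\tau_g(z_\rho(h))$ and $\rho\tau_g=\operatorname{Ad}z_\rho(g)\circ\tau_g\rho$. Hence, for covariant $X$, the composite $X\rho$ is covariant with
\[
U_{X\rho}(g)=X(z_\rho(g))\,U_X(g).
\]
For $g$ near $1$ one has $z_\rho(g)\in\A(I\cup gI)$. By subdividing a path it follows that $z_\rho(g)\in\A(K)$ whenever $K$ is an interval and some path $g_u$ from $1$ to $g$ satisfies $g_uI\subset K$ for all $u$.

\medskip
\noindent\textbf{(D)} (\S3 of [LR]; cf.\ \S3.3 of [L3].) Let $\N\subset\B$ be a subnet of finite index $\lambda$, and let $\iota:\N(J')\to\B(J')$ be the inclusion. If $\sigma$ is a representation of $\B$ localized in $I$, then $\sigma|_\N$ corresponds to the sector $\bar\iota\sigma\iota$ of $\N(J')$. In particular it has dimension $\lambda d_\sigma$.

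\medskip
For $X$ covariant of finite index, the full rotation $U_X(s^2)$ lies in $\End(X)$, and we define
\[
t(X)=\Tr U_X(s^2).
\]
Then $t$ is additive, and $t(X)=\omega d_X$ if $U_X(s^2)$ is a scalar $\omega$.

\subsection{Loop groups and the coset}
The assumption on the type of $G$ and $H$ enters only in this subsection. By [W], the $\pi^i$ are inequivalent irreducible covariant representations of $\A_G$, with dimensions and fusion rules
\[
d_i=\frac{S_{1i}}{S_{11}},\qquad N_{ij}^l=\sum_n\frac{S_{in}S_{jn}\overline{S_{ln}}}{S_{1n}} .
\]
The net $\A_G$ has no other irreducible representations ([X3], [KLM]).

The full rotation acts on $H^i$ as a scalar $\omega_i$. The matrix $S$ is symmetric and unitary, with $S_{1i}>0$. For a suitable scalar multiple $T$ of $\operatorname{diag}(\omega_i)$, the modular relations (Ch.~13 of [Kac]) give $STS=T^{-1}ST^{-1}$ and $ST^{-1}S=T\overline ST$. Insert the formula for $N_{ij}^l$ into the sum below, and use these two relations to sum over $l$ and then over $n$. The result is the familiar identity
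\begin{equation}\label{tS}
t(\pi^i\pi^j)=\sum_l N_{ij}^l\,d_l\,\omega_l=\omega_i\omega_j\,\frac{\overline{S_{ij}}}{S_{11}} .
\end{equation}
All of this applies to $H$ as well, with Greek labels and with $\dot S$.

By \S2 of [X4], $\A_{G/H}\otimes\A_H$ is a subnet of $\A_G$ with vacuum Hilbert space $H_{1,1}\otimes H_1$, and $\pi^i$ restricts on it to $\bigoplus_\alpha(i,\alpha)\otimes\pi_\alpha$. The action of $\Mob$ decomposes in the same way, so the full rotation acts on $H_{i,\alpha}$ as $\omega_i/\omega_\alpha$. (For a conformal inclusion the coset net is trivial and $d_{(i,\alpha)}=\dim H_{i,\alpha}$. This case is allowed.)

\section{Kac--Wakimoto Conjecture}

\subsection{The index formula}
We write $\B=\A_G$.

\begin{proposition}\label{main}
Let $\N\subset\B$ be a subnet of finite index $\lambda$, and let $\rho$ be a covariant endomorphism of $\N$ of finite index, localized in $I$. Then
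\[
t\big((\pi^i|_\N)\,\rho\big)=\lambda\sum_j\langle\pi^j|_\N,\rho\rangle\;t(\pi^i\pi^j).
\]
\end{proposition}

\begin{proof}
Put $X=(\pi^i|_\N)\rho$, a representation of $\N$ on $H^i$ of finite index which agrees with $\pi^i$ on $\N(J)$. Put
\[
U=U_X,\qquad R=U(s),\qquad \Theta=R^2,\qquad M=\pi^i(\B(J)).
\]
If $g$ is joined to $1$ by a path with $g_uJ\cap I=\emptyset$ for all $u$, then
\begin{equation}\label{move}
U(g)\pi^i(x)U(g)^*=\pi^i(\tau_gx),\qquad x\in\B(J).
\end{equation}
Indeed $g_u^{-1}I\subset J'$, so by (C) the unitary $U(g)^*U_{\pi^i}(g)=\pi^i(z_\rho(g^{-1}))$ lies in $\pi^i(\N(J'))$ and commutes with $M$.

\smallskip
\emph{Step 1: averaging the rotation.} We have finite index inclusions of factors
\[
X(\N(J'))\subset M'\subset X(\N(J))'.
\]
Let $F$ be the minimal expectation of the third onto the second. As $F$ is an $M'$-bimodule map, it sends the relative commutant $\End(X)$ into $D=\End(X)\cap M'$. By (B) it preserves $\Tr$. By (A) the elements of $D$ commute with $U(\Mob)$.

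Under the rotations from $0$ to $\pi$ the arc $J$ never meets $I$, and $sJ$ is disjoint from $J$. So \eqref{move} gives $RMR^*\subset M'$, and therefore also $R^*MR\subset M'$. For $y\in M$ apply $F$ to the identity $\Theta\,(R^*yR)=(RyR^*)\,\Theta$. We get
\[
F(\Theta)\,R^*yR=RyR^*\,F(\Theta).
\]
Multiply by $R$ on the left and on the right. Since $F(\Theta)$ commutes with $R$ and $y$, this gives $(y\Theta-\Theta y)F(\Theta)=0$. So if $p\in D$ is the range projection of $F(\Theta)$, then $\Theta$ commutes with $M$ on $pH^i$.

\smallskip
\emph{Step 2: on $pH^i$ the representation $X$ extends to $\B$.} Every interval has the form $gJ$. Define
\[
\widetilde X_{gJ}(\tau_gx)=U(g)\pi^i(x)U(g)^*\big|_{pH^i},\qquad g\in\Mob,\ x\in\B(J).
\]
To see that this is well defined and compatible with inclusions $g_1J\subset g_2J$, put $g=g_2^{-1}g_1$. We must check that \eqref{move} holds on $pH^i$ whenever $gJ\subset J$. The elements of $PSL(2,\mathbb R)$ which map $J$ into itself form a path connected set: when $J$ is identified with $(0,\infty)$, they are given by the matrices of determinant one with nonnegative entries. Hence $g=g_0s^{2n}$, where $g_0$ is joined to $1$ by a path that keeps $J$ inside $J$. Now \eqref{move} applies to $g_0$, and $U(s^{2n})=\Theta^n$ commutes with $M$ on $pH^i$ by Step~1. This proves the claim.

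So $\widetilde X$ is a representation of $\B$. On $pH^i$ it agrees with $\pi^i$ on $\B(J)$, and by covariance it agrees with $X$ on $\N$. Its commutant is therefore finite dimensional, and by \S2.2 it is a direct sum of representations $\pi^l$. Consequently $pH^i$ is spanned by ranges of operators from the spaces
\[
\V_l=\{V\in\Hom(\pi^l|_\N,X)\ :\ V\pi^l(x)=\pi^i(x)V\text{ for all }x\in\B(J)\}.
\]

\smallskip
\emph{Step 3: counting.} Realize each $\pi^j$ as an endomorphism $\sigma_j$ localized in $I$. By Haag duality and (A), $\V_l$ becomes the space of all $V\in\B(J')$ with $V\sigma_l(x)=\sigma_i(\rho(x))V$ for $x\in\N(J')$. Frobenius duality and (D) give
\begin{equation}\label{count}
\dim\V_l=\langle\sigma_l\iota,\sigma_i\iota\rho\rangle
=\langle\bar\iota\,\bar\sigma_i\sigma_l\,\iota,\rho\rangle
=\sum_jN_{ij}^l\,\langle\pi^j|_\N,\rho\rangle .
\end{equation}

If $V\in\V_l$ and $W\in\V_n$, then $W^*V$ intertwines $\pi^l$ and $\pi^n$ on $\B(J)$, and by (A) it intertwines the actions of $\Mob$. So it lies in $\Hom(\pi^l,\pi^n)=\delta_{ln}\mathbb C$. We can thus choose bases of the $\V_l$ consisting of isometries whose ranges are all mutually orthogonal. Let $q\in D$ be the sum of their range projections. By Step~2 we have $p\le q$, hence $F(q\Theta)=qF(\Theta)=F(\Theta)$. Since $F$ preserves $\Tr$,
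\[
t(X)=\Tr\Theta=\Tr(q\Theta)=\sum_l\dim\V_l\cdot t(\pi^l|_\N)=\lambda\sum_l\dim\V_l\cdot d_l\,\omega_l .
\]
Substituting \eqref{count} finishes the proof.
\end{proof}

\begin{theorem}[Xu]\label{xu}
Let $H\subset G$ be simply connected semisimple compact Lie groups of type $A$, and let $H\subset G_k$ be cofinite. Then $b(1,1)>0$ and, for all $i$ and $\alpha$,
\[
d_{(i,\alpha)}=\frac{b(i,\alpha)}{b(1,1)} .
\]
\end{theorem}

\begin{proof}
Take $\N=\A_{G/H}\otimes\A_H$, of index $\lambda$, and $\rho=\mathrm{id}\otimes\beta$. By (D) all the $(i,\alpha)$ have finite index. We have $(\pi^i|_\N)\rho=\bigoplus_\alpha(i,\alpha)\otimes\pi_\alpha\pi_\beta$ and $\langle\pi^j|_\N,\rho\rangle=m_{j\beta}$. With \eqref{tS} for $H$ on the left and for $G$ on the right, Prop.~\ref{main} reads
\[
\sum_\alpha d_{(i,\alpha)}\,\frac{\omega_i}{\omega_\alpha}\cdot\omega_\alpha\omega_\beta\,\frac{\overline{\dot S_{\alpha\beta}}}{\dot S_{11}}
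=\lambda\sum_j m_{j\beta}\;\omega_i\omega_j\,\frac{\overline{S_{ij}}}{S_{11}} .
\]
If $m_{j\beta}\neq0$, then $(j,\beta)$ contains the vacuum, so $\omega_j=\omega_\beta$. All the phases therefore cancel. Taking complex conjugates, we get
\[
\sum_\alpha d_{(i,\alpha)}\,\dot S_{\alpha\beta}=c\sum_jS_{ij}\,m_{j\beta},\qquad c=\lambda\dot S_{11}/S_{11}>0 .
\]
Since $\dot S$ is unitary, \eqref{b} gives $d_{(i,\alpha)}=c\,b(i,\alpha)$. Finally $d_{(1,1)}=1$ gives $b(1,1)=1/c$.
\end{proof}

A nonzero representation has dimension at least $1$, so we obtain:

\begin{corollary}[Xu]\label{kw}
For $H\subset G_k$ as in Th.~\ref{xu}, one has $b(i,\alpha)>0$ for every $(i,\alpha)\in exp$.
\end{corollary}

\subsection{Cofiniteness}
We now split the full rotation into its two halves once more, this time to write down the conditional expectation onto $\A_{G/H}\otimes\A_H$. The operators $v_\beta^*w_\beta$ below are the central elements of the universal algebra found in [FRS]. Formula \eqref{exp} has the shape of the hypergroup averages of [B], which describe subnets already known to have finite index. See [GR] for the related picture of Verlinde lines encircling a local operator.

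Three further standard facts are needed.
\begin{itemize}
\item If $\alpha,\beta$ are irreducible endomorphisms of finite index, $r\in\Hom(\mathrm{id},\beta\bar\beta)$ is an isometry and $y\in\End(\alpha\beta)$, then $\alpha(r)^*y\,\alpha(r)=\Tr(y)/(d_\alpha d_\beta)$ (cf.\ \S3 of [LRo]).
\item For any subnet $\N\subset\B$, Takesaki's theorem gives a normal conditional expectation $\epsilon:\B(J)\to\N(J)$ with $\epsilon(x)\Omega=ex\Omega$, where $e$ is the projection onto the vacuum Hilbert space of $\N$ (cf.\ \S3.3 of [L3]).
\item If $\epsilon(x)\ge ax$ for some $a>0$ and all $x\ge0$, then the index is at most $1/a$ (cf.\ [PP], [L1]).
\end{itemize}

\begin{theorem}\label{cof}
Let $H\subset G$ be simply connected semisimple compact Lie groups of type $A$. Then $H\subset G_k$ is cofinite for every $k$, and the index of $\A_{G/H}\otimes\A_H$ in $\A_G$ is at most $\dot S_{11}^{-2}$.
\end{theorem}

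\begin{proof}
Localize each sector $\beta$ of $\A_H$ and its conjugate in $I$, and choose an isometry $r_\beta\in\Hom(\mathrm{id},\beta\bar\beta)$ in $\A_H(I)$. For $\beta=1$ take the identity endomorphism and $r_1=1$. Let $K=(0,3\pi/2)$, the arc swept out by $I$ under the rotations from $0$ to $\pi$. Then $J\subset K$ and $sK=J'$. By (C) we have isometries
\[
v_\beta=z_\beta(s)^*r_\beta\in\A_H(K),\qquad
w_\beta=\omega_\beta^{-1}\,\tau_s(z_\beta(s))\,r_\beta\in\A_H(J'),
\]
with $v_1=1$, and $v_\beta^*w_\beta=\omega_\beta^{-1}r_\beta^*z_\beta(s^2)r_\beta$ in $C^*(\A_H)$. Also $\pi_\alpha(z_\beta(s^2))=\omega_\alpha^{-1}U_{\pi_\alpha\beta}(s^2)$. The first fact above and \eqref{tS} give
\begin{equation}\label{loop}
\pi_\alpha(v_\beta^*w_\beta)=\frac{t(\pi_\alpha\pi_\beta)}{\omega_\alpha\omega_\beta\,d_\alpha d_\beta}
=\frac{\dot S_{11}\,\overline{\dot S_{\alpha\beta}}}{\dot S_{1\alpha}\dot S_{1\beta}} .
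\end{equation}

Now let $v_\beta$ and $w_\beta$ act on $H^1=\bigoplus_\alpha H_{1,\alpha}\otimes H_\alpha$, where they become elements of $\B(K)$ and $\B(J')$. By \eqref{loop} and the unitarity of $\dot S$, the operator $\sum_\beta\dot S_{1\beta}^2\,v_\beta^*w_\beta$ is the projection $e$ onto $H_{1,1}\otimes H_1$. The case $\alpha=1$ of \eqref{loop} shows that the unit vectors $v_\beta\Omega$ and $w_\beta\Omega$ have inner product $1$, so they are equal. Every $x\in\B(J)$ commutes with $w_\beta$. Hence, for the subnet $\N=\A_{G/H}\otimes\A_H$,
\[
\epsilon(x)\Omega=ex\Omega=\sum_\beta\dot S_{1\beta}^2\,v_\beta^*xw_\beta\Omega=\sum_\beta\dot S_{1\beta}^2\,v_\beta^*xv_\beta\Omega .
\]
As $\Omega$ is separating for $\B(K)$, we conclude that
\begin{equation}\label{exp}
\epsilon(x)=\sum_\beta\dot S_{1\beta}^2\;v_\beta^*\,x\,v_\beta .
\end{equation}
For $x\ge0$ every term is positive, and the term $\beta=1$ gives $\epsilon(x)\ge\dot S_{11}^2\,x$.
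\end{proof}

Combining this with Th.~\ref{xu} and Cor.~\ref{kw}, we have:

\begin{corollary}
Formula \eqref{C2} and the Kac--Wakimoto Conjecture hold at every level for all pairs $H\subset G$ of simply connected semisimple compact Lie groups of type $A$.
\end{corollary}

\end{document}
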